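# A short proof of the Bartoszek–Erhardsson bounds for normal mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoszek and Erhardsson used Stein's method to bound the Kolmogorov and Wasserstein distances between a mixture of normal laws and a normal law. We prove both bounds from scratch, with the stated constants, in about a page. Jensen's inequality, applied after biasing by the conditional variance, shows that the mixture dominates an explicit multiple of the approximating normal law. This gives the Kolmogorov bound, even in total variation. One Taylor expansion gives the Wasserstein bound. Both estimates come out stronger than the originals.

## 1. The theorem

Let $X_0$ be square integrable and conditionally normal given a $\sigma$-algebra $\mathcal G$. The conditional variance may vanish, but we assume $\sigma^2=\mathbb E\operatorname{Var}(X_0\mid\mathcal G)>0$. Put
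$$
X=\frac{X_0-\mathbb EX_0}{\sigma},\qquad M=\mathbb E(X\mid\mathcal G),\qquad V=\operatorname{Var}(X\mid\mathcal G).
$$
Then $\mathbb EM=0$ and $\mathbb EV=1$. The dependence between $M$ and $V$ is arbitrary. Define $a,b\ge0$ by
$$
a^2=\mathbb EM^2=\frac{\operatorname{Var}\mathbb E(X_0\mid\mathcal G)}{\sigma^2},\qquad
b^2=\mathbb E(V-1)^2=\frac{\operatorname{Var}\operatorname{Var}(X_0\mid\mathcal G)}{\sigma^4}.
$$
We assume $b<\infty$, since otherwise the bounds are vacuous.

Let $Z$ be standard normal with density $\varphi$, and put $c=\mathbb E|Z|=\sqrt{2/\pi}$. We write $d_K$, $d_{TV}$ and $d_W$ for the supremum of $|\mathbb Eh(X)-\mathbb Eh(Z)|$ over indicators of half-lines, indicators of Borel sets, and 1-Lipschitz functions, respectively.

In this notation, the main results of Bartoszek and Erhardsson [1, Theorems 2.1 and 2.2] are
$$
d_K\le a^2+b+c\,a\sqrt b, \tag{K}
$$
$$
d_W\le a^2+ab+c\,b^{3/2}+c\,a\sqrt b. \tag{W}
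$$
Their Theorem 2.1 also records that $d_K$ equals the Kolmogorov distance between the law of $X_0$ and $N(\mathbb EX_0,\sigma^2)$. This holds because increasing affine maps permute the half-lines.

We prove the following.

**Theorem.** *Let $\theta=e^{-a^2/2}(1+b^2)^{-3/2}$. Then:*

**(i)** $\mathbb P(X\in B)\ge\theta\,\mathbb P(Z\in B)$ *for every Borel set $B$;*

**(ii)** $d_K\le d_{TV}\le1-\theta\le\tfrac12a^2+\min\bigl(b,\tfrac32b^2\bigr)$;

**(iii)** $d_W\le a^2+ab+c\min(b,b^2)$.

Part (ii) implies (K). Part (iii) implies (W), because $\min(b,b^2)\le b^{3/2}$. The term $c\,a\sqrt b$ is not needed in either bound.

### Previous work

The only earlier treatment of (K) and (W) in this generality that I know is the one in [1]. It uses Stein's characterization of the normal law and two Stein equations. It quotes derivative estimates for their solutions, and then applies a coupling constructed separately on $\{V\ge1\}$ and $\{V<1\}$. In the arXiv version, the estimates displayed in the proof of (W) add up to the weaker inequality
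$$
d_W\le 4a^2+2ab+2c\,b^{3/2}+4c\,a\sqrt b. \tag{W$'$}
$$
We prove (W) with its constants as stated.

More is known when only one parameter is random. Heyde and Leslie [6] and Hall [5] bounded the Kolmogorov distance for scale mixtures. Shaked [7] did so for scale mixtures and for location mixtures.

For $M=0$, Bobkov, Chistyakov and Götze [2] bounded a weighted total variation distance by an absolute constant times $\operatorname{Var}\sqrt V$, a variance that is at most $b^2$. Also for $M=0$, Favaro, Hanin, Marinucci, Nourdin and Peccati [4] used Stein's method to bound $d_{TV}$ and $d_W$ by multiples of $b^2$. Celli and Peccati [3] treat centred conditionally Gaussian vectors by entropy methods. The order $b^2$ is therefore known for pure scale mixtures.

### What is new

The contribution is the proof. It uses only Jensen's inequality, the Cauchy–Schwarz inequality and calculus, and it needs no Stein equation or truncation. The obstacle to a direct argument is that the conditional density becomes singular as $V\to0$. Two observations remove it.

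- Under the probability measure $V\,d\mathbb P$, the factor $1/V$ in the Gaussian exponent cancels.
- On the segment from variance $1$ to variance $V$, the variance at time $t$ is at least $1-t$. The weight $1-t$ in Taylor's remainder then makes the singularity integrable.

The case $V\equiv1$ of (i) is known; see Wu and Yang [8, proof of Lemma 9]. Changing measure before applying Jensen's inequality is a standard device. So are expansion in a mixing parameter and Gaussian interpolation. I have not found (i) with random $V$, or the resulting bounds (ii) and (iii), in the literature.

Sections 2 and 3 contain the whole proof. Section 4 contains complements that the proof does not use.

## 2. Proof of (i) and (ii)

Since $\mathbb EV=1$, the formula $d\mathbb Q=V\,d\mathbb P$ defines a probability measure, under which $V>0$ almost surely. The measure $B\mapsto\mathbb P(X\in B,\,V>0)$ has density
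$$
p(x)=\mathbb E\Bigl[\frac{\mathbf 1_{\{V>0\}}}{\sqrt{2\pi V}}\,e^{-(x-M)^2/(2V)}\Bigr]
=\frac1{\sqrt{2\pi}}\,\mathbb E_{\mathbb Q}\exp\Bigl(-\frac{(x-M)^2}{2V}-\frac32\log V\Bigr).
$$
The variable $\log V$ is $\mathbb Q$-integrable because $|v\log v|\le1+v^2$. Moreover,
$$
\mathbb E_{\mathbb Q}\frac{(x-M)^2}{V}\le\mathbb E(x-M)^2=x^2+a^2,
\qquad
\mathbb E_{\mathbb Q}\log V\le\log\mathbb E_{\mathbb Q}V=\log(1+b^2).
$$
Jensen's inequality for the exponential now gives $p(x)\ge\theta\varphi(x)$ for every $x$. This proves (i).

By (i), $\mathbb P(Z\in B)-\mathbb P(X\in B)\le1-\theta$ for every Borel set $B$. Applying this to the complement of $B$ as well, we get
$$
d_K\le d_{TV}\le1-\theta\le\tfrac12a^2+\eta(b),\qquad\text{where }\ \eta(b)=1-(1+b^2)^{-3/2}. \tag{1}
$$
Finally, $\eta(0)=0$ and
$$
\eta'(b)=\frac{3b}{(1+b^2)^{5/2}}\le\min(1,3b),
$$
since $(1+b^2)^{5/2}\ge1+\frac52b^2\ge3b$. Hence $\eta(b)\le\min(b,\frac32b^2)$, which proves (ii). $\qquad\blacksquare$

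## 3. Proof of (iii)

Take $Z$ independent of $(M,V)$, so that $X$ has the law of $M+\sqrt V Z$. If $b\ge1$, then $|\sqrt V-1|\le|V-1|$ gives
$$
d_W\le\mathbb E\bigl|M+(\sqrt V-1)Z\bigr|\le a+cb\le ab+cb.
$$
It therefore suffices to show that $d_W\le a^2+ab+cb^2$.

Let $h$ be 1-Lipschitz, and put $u(x,v)=\mathbb Eh(x+\sqrt vZ)$. This function is continuous on $\mathbb R\times[0,\infty)$. For $v>0$ we have $u(\cdot,v)=h*\varphi_v$, where $\varphi_v$ is the $N(0,v)$ density. So $u$ is smooth there. Since $\partial_v\varphi_v=\frac12\varphi_v''$ and $|h'|\le1$ almost everywhere,
$$
\partial_vu=\tfrac12\partial_x^2u,\qquad
|\partial_x^{k+1}u|=|h'*\varphi_v^{(k)}|\le L_k\,v^{-k/2},\qquad
\text{where }\ L_k=\int_{\mathbb R}|\varphi^{(k)}|. \tag{2}
$$

The number $L_k$ is the total variation of $\varphi^{(k-1)}$. The turning points of $\varphi$, $\varphi'$ and $\varphi''$ are $\{0\}$, $\{\pm1\}$ and $\{0,\pm\sqrt3\}$, respectively. Summing the rises and falls gives
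$$
L_1=2\varphi(0)=c<1,\qquad L_2=4\varphi(1)=\sqrt{\frac8{\pi e}}<1,
$$
$$
L_3=2\varphi(0)+8\varphi(\sqrt3)=c\,(1+4e^{-3/2})<2c.
$$

Fix $m\in\mathbb R$ and $w>-1$, and let $g(t)=u(tm,1+tw)$ for $0\le t\le1$. By (2),
$$
g''(t)=\bigl(m^2\,\partial_x^2u+mw\,\partial_x^3u+\tfrac14w^2\,\partial_x^4u\bigr)(tm,1+tw).
$$
Since $1+tw\ge1-t$, Taylor's formula and (2) give
$$
\begin{aligned}
|g(1)-g(0)-g'(0)|&\le\int_0^1(1-t)\,|g''(t)|\,dt\\
&\le\int_0^1\Bigl(L_1m^2\sqrt{1-t}+L_2|mw|+\frac{L_3w^2}{4\sqrt{1-t}}\Bigr)dt\\
&=\tfrac23L_1m^2+L_2|mw|+\tfrac12L_3w^2.
\end{aligned}
$$
Therefore
$$
\bigl|u(m,1+w)-u(0,1)-m\,\partial_xu(0,1)-w\,\partial_vu(0,1)\bigr|\le m^2+|mw|+cw^2.
$$
By continuity, this also holds for $w=-1$.

Substitute $(m,w)=(M,V-1)$ and take expectations. The two linear terms have mean zero, while $\mathbb Eu(M,V)=\mathbb Eh(X)$ and $u(0,1)=\mathbb Eh(Z)$. As $\mathbb E|M(V-1)|\le ab$, we obtain
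$$
|\mathbb Eh(X)-\mathbb Eh(Z)|\le a^2+ab+cb^2.\qquad\blacksquare
$$

## 4. Complements

### 4.1. A Wasserstein bound from (i) alone

Section 3 is needed only for the particular constants in (iii) and (W). Section 2 already yields a bound of the same order, which is better than (W′).

Let $\varepsilon=1-\theta$. If $\varepsilon=0$, then $X$ is standard normal. Otherwise, (i) says that
$$
\mathcal L(X)=(1-\varepsilon)\mathcal L(Z)+\varepsilon\mathcal L(Y)
$$
for some random variable $Y$, which we take independent of $Z$. Comparing second moments gives $\varepsilon\,\mathbb EY^2=\varepsilon+a^2$. With $\eta=\eta(b)$, inequality (1) then gives
$$
d_W\le\varepsilon\sqrt{\mathbb E(Y-Z)^2}=\sqrt{\varepsilon(2\varepsilon+a^2)}
\le\sqrt{(a^2+2\eta)(a^2+\eta)}\le a^2+\tfrac32\eta.
$$
Since $(1+b^2)^5\ge1+5b^2\ge4b$, we have $\eta'(b)\le\frac32\sqrt b$, and so $\eta\le b^{3/2}$. Thus $d_W\le a^2+\frac32b^{3/2}$. This implies (W′), because $\frac32<2c$.

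### 4.2. The constant $\theta$ is optimal for every $a$ and $b$

Put $q=1/(1+b^2)$. Let $(M,V)=(0,0)$ with probability $1-q$, and let $(M,V)=(\pm a/\sqrt q,\,1/q)$ with probability $q/2$ for each sign. This mixture has the prescribed values of $a$ and $b$.

Away from a possible atom at $0$, its law has a continuous density $p$, with
$$
p(0)=q^{3/2}\varphi(a)=\theta\varphi(0).
$$
Taking $B=(0,\delta)$ and letting $\delta\downarrow0$ shows that $\theta$ cannot be increased in (i).

### 4.3. The exponents are optimal

The Theorem bounds all three distances by a constant times $a^2+b^2$. To see that neither exponent can be increased, take $f(x)=e^{-x^2/2}$. This function is 1-Lipschitz and has total variation $2$, so
$$
\min(d_W,2d_K)\ge|\mathbb Ef(X)-\mathbb Ef(Z)|
=\Bigl|\mathbb E\frac{e^{-M^2/(2+2V)}}{\sqrt{1+V}}-\frac1{\sqrt2}\Bigr|.
$$
For $V=1$ and $M=\pm a$ with equal probabilities, the right side is asymptotic to $a^2/(4\sqrt2)$ as $a\to0$. For $M=0$ and $V=1\pm b$ with equal probabilities, it is asymptotic to $3b^2/(32\sqrt2)$ as $b\to0$.

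At the end of their Section 2, Bartoszek and Erhardsson raise the possibility of replacing the $b^{3/2}$ term by one proportional to the variance of the conditional variance. Part (iii) does this, in the scale-invariant form $b^2$.

### 4.4. The Yule–Ornstein–Uhlenbeck model

In the application in [1, Section 3], $X_0$ is the rescaled average trait of $n$ species, and $\mathcal G$ is generated by their phylogenetic tree. For drift parameter $\alpha>\frac12$, the moment estimates given there yield
$$
a^2=O(n^{1-2\alpha}),\qquad
b^2=\begin{cases}O(n^{2-4\alpha}),&\frac12<\alpha<\frac34,\\ O(n^{-1}\log n),&\alpha=\frac34,\\ O(n^{-1}),&\alpha>\frac34.\end{cases}
$$
With these estimates as input, the Theorem bounds $d_K$, $d_{TV}$ and $d_W$ by $O(n^{-\min(2\alpha-1,\,1)})$. For $\alpha\ge1$ this is $O(n^{-1})$, whereas [1] obtains $O(n^{-1/2})$ for $d_K$ and $O(n^{-3/4})$ for $d_W$.

## References

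Statement numbers in [1] and [8] refer to the arXiv versions.

[1] K. Bartoszek and T. Erhardsson, Normal approximation for mixtures of normal distributions and the evolution of phenotypic traits, *Adv. Appl. Probab.* 53 (2021). arXiv:1912.03561.

[2] S. G. Bobkov, G. P. Chistyakov and F. Götze, Gaussian mixtures and normal approximation for V. N. Sudakov's typical distributions, *Zap. Nauchn. Sem. POMI* 457 (2017), 37–52; *J. Math. Sci.* 238 (2019), 366–376.

[3] L. Celli and G. Peccati, Entropic bounds for conditionally Gaussian vectors and applications to neural networks. arXiv:2504.08335.

[4] S. Favaro, B. Hanin, D. Marinucci, I. Nourdin and G. Peccati, Quantitative CLTs in deep neural networks. arXiv:2307.06092.

[5] P. Hall, On measures of the distance of a mixture from its parent distribution, *Stochastic Process. Appl.* 8 (1979).

[6] C. C. Heyde and J. R. Leslie, On moment measures of departure from the normal and exponential laws, *Stochastic Process. Appl.* 4 (1976).

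[7] M. Shaked, Bounds on the distance of a mixture from its parent distribution, *J. Appl. Probab.* 18 (1981).

[8] Y. Wu and P. Yang, Optimal estimation of Gaussian mixtures via denoised method of moments, *Ann. Statist.* 48 (2020). arXiv:1807.07237.
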